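\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\dd}{{\rm d}}
\newcommand{\Q}{{\cal Q}}
\newcommand{\eps}{\epsilon}
\begin{document}

\begin{center}
{\Large\bf Rising Dilaton Waves and Pre-Big-Bang Inflation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In the pre-Big-Bang scenario, waves in flat space collapse to a black hole
whose interior is supposed to inflate in the string frame. I prove that this
happens for explicit classes of large, spherically symmetric dilaton waves. If
the incoming news function is non-decreasing, the string coupling and the
string-frame radius diverge at every off-center point of the singularity, and
all Einstein-frame Kasner exponents there are positive. No smallness or
closeness to an exact solution is assumed for this. All three directions
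inflate along the late part of the singularity if the news levels off above
unity, and away from the wavefront for any sufficiently strong wave with a
log-concave rising edge. For strong waves the Kasner exponents approach an
explicit integral of the incoming profile.
\end{abstract}

\tableofcontents

\bigskip
{\it Nothing can be created from nothing.}
\begin{flushright} -- Lucretius \end{flushright}

\section{Introduction}

The low-energy equations of string theory have solutions in which a rolling
dilaton drives inflation without any potential. The pre-Big-Bang scenario
\cite{gv} proposes that our universe began this way. As Carroll's survey of
string cosmology points out \cite{carroll}, a standing objection is that the
initial state appears to be finely tuned \cite{tw,klb}.

Buonanno, Damour and Veneziano (BDV) offered an answer \cite{bdv}. Begin with
waves coming in from infinity in flat space. If they are strong enough they
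collapse, and the approach to the singularity, seen in the string frame, is
inflation. BDV studied spherical dilaton waves, proposed a criterion for
collapse, and argued that the incoming data should fix whether and how the
interior inflates.

Collapse does not by itself imply inflation, however. Christodoulou proved that
trapped spheres lead to a spacelike singularity \cite{chr91}, and Li proved that
near each of its points the geometry has Kasner form, with one free exponent
$\gamma$ \cite{li}. The string-frame spheres grow without bound when $\gamma>1$
and shrink to zero when $\gamma<1$. These theorems do not say which case occurs.
Indeed, at late advanced times the singularity of an isolated black hole
approaches that of Schwarzschild, for which $\gamma=0$ \cite{burko,angajic}.

The range $\gamma>1$ is also the one in which Kasner singularities are known to
be stable without symmetry \cite{frs}. There are now localized versions of that
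theory \cite{zheng,fg}, and a global one near closed hyperbolic Friedmann
universes \cite{fu}. These results start from data already close to a suitable
solution, or satisfying the required inequality on a slice near the
singularity. The exponents have been computed from incoming data for colliding
plane waves, where the equations become linear \cite{yurtsever,fkv,bv}. For
localized waves I know of no earlier result that derives $\gamma>1$ from the
shape of the incoming radiation.

That is the purpose of this paper. The main tool is a pair of exact identities,
which show that the condition ``the wave is rising'' survives the nonlinear
evolution all the way to the singularity. Section 2 sets up the problem and
states the results. Section 3 proves that rising waves give $\gamma>1$. Section
4 supplies the upper bound on $\gamma$ that is needed for the radial direction
to inflate as well. Everything is classical, spherically symmetric, and at
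lowest order in $\alpha'$.

\section{The trivial past}

\subsection{Spherical dilaton gravity}

With the internal dimensions frozen and the two-form set to zero, the action is
proportional to $\int\sqrt{-G}\,e^{-\Phi}[R+(\partial\Phi)^2]$, where $G$ is the
string-frame metric. Write $\Phi=\Phi_{\rm in}+2\varphi$, so that the string
coupling is $g_{\rm in}e^{\varphi}$. The Einstein-frame metric
$g=e^{-2\varphi}G$ obeys
$R_{\mu\nu}=2\partial_\mu\varphi\,\partial_\nu\varphi$. We take
\be
 ds^2=-\Omega^2\,\dd u\,\dd v+r^2\dd\sigma^2\ ,
\ee
with $\dd\sigma^2$ the unit sphere. Lines of constant $u$ are outgoing light
rays, and lines of constant $v$ are ingoing ones. With subscripts denoting
derivatives, the field equations are
\begin{gather}
 (r^2)_{uv}=-\tfrac12\Omega^2\ , \label{r2}\\
 (r\varphi_u)_v=-r_u\varphi_v\ ,\qquad (r\varphi_v)_u=-r_v\varphi_u\ ,
 \label{wave}\\
 (r_u/\Omega^2)_u=-r\varphi_u^2/\Omega^2\ ,\qquad
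 (r_v/\Omega^2)_v=-r\varphi_v^2/\Omega^2\ , \label{ray}\\
 (\ln\Omega)_{uv}=-\kappa\ ,\qquad
 \kappa\equiv\varphi_u\varphi_v+r_{uv}/r\ . \label{kappa}
\end{gather}
The Hawking mass, defined by $1-2m/r=-4r_ur_v/\Omega^2$, satisfies
\be
 r_{uv}=-\frac{m\Omega^2}{2r^2}\ ,\qquad
 m_v=-\frac{2r^2r_u\varphi_v^2}{\Omega^2}\ . \label{mass}
\ee
It will save space to write
\be
 \lambda=r_v\ ,\quad \nu=r_u\ ,\quad \theta=r\varphi_v\ ,\quad
 \xi=r\varphi_u\ ,\quad \Gamma=-\frac{\Omega^2}{4r_u}\ .
\ee

\subsection{Incoming waves}

The free datum is the news function $N(v)$, normalized as in \cite{bdv}. As
$u\to-\infty$ we require $\lambda\to1/2$, $\Omega\to1$ and $\theta\to N/2$. We
take $N$ to be smooth and to vanish for $v\le0$. That region is then flat, with
$\varphi=0$ and $r=(v-u)/2$. The center is at $u=v$. If $N(v)$ is replaced by
$N(v/L)$, the solution is simply magnified by $L$.

We will also want a rescaling suited to strong waves, modeled on Christodoulou's
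short pulses \cite{chr09}. For $0<\eps\le1$, multiply $u$ and $r$ by $\eps$ and
$m$ by $\eps^2$, and set $n=\eps N$. In the new variables the problem for $u<0$
is
\be
\begin{aligned}
 \lambda&=\frac\eps2+\int_{-\infty}^u\frac{2m\Gamma\nu}{r^2}\ , &\qquad
 r&=-\frac u2+\int_0^v\lambda\ ,\qquad m=\int_0^v\frac{\theta^2}{2\Gamma}\ ,\\
 \theta&=\frac n2-\int_{-\infty}^u\frac{\lambda\xi}{r}\ , &
 \xi&=-\int_0^v\frac{\nu\theta}{r}\ ,\\
 \ln2\Gamma&=\int_{-\infty}^u\frac{\xi^2}{r\nu}\ , &
 \ln(-2\nu)&=\int_0^v\frac{2m\Gamma}{r^2}\ ,
\end{aligned}\label{system}
\ee
where the integrals run along light rays. The unscaled problem is the case
$\eps=1$. The system also makes sense for $\eps=0$, and for merely bounded $n$.

Solutions of (\ref{system}) obey the remaining field equations. To see this, set
$C_1=\lambda/\Gamma-\eps+2m/r$ and $C_2=m_u-\lambda\xi^2/(2\Gamma\nu)$. One finds
$\partial_uC_1=2C_2/r$ and $\partial_vC_2=-\xi^2\partial_vC_1/(2\nu)$, with
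$C_1=0$ at $u=-\infty$ and $C_2=0$ at $v=0$. Both therefore vanish, and
\be
 \lambda=\Gamma(\eps-2m/r)\ ,\qquad (r^2)_{uv}=-\tfrac12\eps\Omega^2\ .
 \label{constraint}
\ee

For bounded $v$ and large $|u|$ we have $r\simeq|u|/2$ and $\xi=O(1/|u|)$. The
integrands on the left of (\ref{system}) are then $O(u^{-2})$, so iteration is a
contraction for $u\le-U$ with $U$ large. This gives a unique solution near past
null infinity (compare \cite{dafermos}). Differentiating in $v$ shows that
$\theta_v\to n'/2$ and $\Omega_v\to0$ as $u\to-\infty$.

The same estimates give continuity in the data. Let
$\langle u\rangle=1+|u|$, and let ${\cal D}=\{0\le v\le1,\ u\le f(v)\}$, with $f$
continuous, negative and non-increasing.

\medskip\noindent{\bf Lemma 1.} {\it Suppose the data $(\eps_0,n_0)$ have a
solution on ${\cal D}$ for which $\ln(r/\langle u\rangle)$, $\ln\Gamma$,
$\ln(-\nu)$, $\lambda$, $\theta$, $m$ and $\langle u\rangle\xi$ are bounded. If
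$|n|$ obeys a fixed bound and $\delta=|\eps-\eps_0|+\int_0^1|n-n_0|$ is small,
then $(\eps,n)$ also has a solution on ${\cal D}$. The quantities $r$, $\lambda$,
$\nu$, $\Gamma$, $\xi$ and $\theta-n/2$ change uniformly by $O(\delta)$.}
\medskip

Indeed, let $d(u)$ be the largest change in $\lambda$, $\ln\Gamma$ and
$\theta-n/2$ on the ray $u$. As long as $d+\delta$ is small, the right-hand
equations in (\ref{system}) show that $r$ and $m$ change by $O(d+\delta)$, and
$\nu$ and $\xi$ by $O((d+\delta)/\langle u\rangle)$. The left-hand equations then
give $d\le C\delta+C\int_{-\infty}^u(d+\delta)\langle u\rangle^{-2}$. Gronwall's
inequality yields $d=O(\delta)$. In particular $r$ stays away from zero, and the
solution continues over all of ${\cal D}$.

\subsection{What counts as inflation}
\label{sec:counts}

Let $\Q$ be the region of the $(u,v)$ plane covered by the maximal solution. By
(\ref{r2}), $(r^2)_u$ decreases along outgoing rays. It starts at $u/2$ if $u<0$,
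and at zero if the ray leaves the center. Hence $r_u<0$ and $m\ge0$.

Call $p=(u_p,v_p)$, with $u_p<v_p$, a {\it singular point} if the rest of its
causal past $J^-(p)$ lies in $\Q$ and $r\to0$ at $p$. We will use the standard
extension principle: at any off-center point where the solution first breaks
down, $r\to0$ \cite{chr91,kommemi}. The singular points make up Christodoulou's
spacelike singularity.

The string-frame metric is
$-a_\parallel^2\dd u\,\dd v+a_\perp^2\dd\sigma^2$, with scale factors
\be
 a_\perp=re^\varphi\ ,\qquad a_\parallel=\Omega e^\varphi\ .
\ee
We say that a direction {\it inflates} at $p$ if its scale factor diverges there
at least as fast as a negative power of $r$. This happens in a finite conformal
time, as in the homogeneous pre-Big-Bang solutions.

Let $\gamma_-(p)$ and $\gamma_+(p)$ be the lower and upper limits of
\be
 q=-\frac{r\varphi_u}{r_u}
\ee
as $p$ is approached within $J^-(p)$. Along an ingoing ray, with $\ell=-\ln r$,
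we have $\dd\varphi=q\,\dd\ell$ and $\dd\ln\Gamma=-q^2\dd\ell$. Therefore
\be
 \frac{\dd\ln a_\perp}{\dd\ell}=q-1\ ,\qquad
 \frac{\dd}{\dd\ell}\ln\frac{a_\parallel^2}{|(r^2)_u|}=1+2q-q^2\ .
\ee
Since $|(r^2)_u|$ increases with $v$, it is bounded below near $p$. So the two
angular directions inflate if $\gamma_->1$, and all three inflate if
\be
 1<\gamma_-\le\gamma_+<1+\sqrt2\ . \label{window}
\ee

In Li's Kasner description \cite{li}, $\varphi\simeq-\gamma\ln r$, and the
Einstein-frame exponents are
\be
 p_\parallel=\frac{\gamma^2-1}{\gamma^2+3}\ ,\qquad
 p_\perp=\frac{2}{\gamma^2+3}\ .
\ee
All of them are positive when $\gamma>1$, and $\gamma=\sqrt3$ is isotropic. We
need this description only for interpretation, and will bound $\gamma_\pm$
directly.

\subsection{Results}

By a {\it rising} wave on $(0,v_0]$ we mean one with $N>0$ and $N'\ge0$ there.
Causality makes the later behavior of $N$ irrelevant to the region $v\le v_0$.
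Any rising wave can thus be completed to a pulse of finite energy.

\medskip\noindent{\bf Theorem 1.} {\it If the wave is rising on $(0,v_0]$, then at
every singular point $p$ with $v_p\le v_0$ we have $\varphi\to+\infty$ and
$\gamma_-(p)>1$.}

\medskip\noindent{\bf Theorem 2.} {\it If the wave is rising for all $v>0$ and $N$
tends to a finite limit $N_\infty>1$, then every sufficiently late ingoing ray
ends at a singular point where all three directions inflate. Moreover,
$\gamma_\pm\to1$ as $v\to\infty$.}

\medskip\noindent{\bf Theorem 3.} {\it Let $N=n/\eps$, where $n$ is a fixed
profile rising on $(0,1]$. Define $w$ by $w''=n^2/2$ and $w(0)=w'(0)=0$, and fix
$0<v_1<1$. For small $\eps$, every ingoing ray with $v_1\le v\le1$ ends at a
singular point. As $\eps\to0$, $\gamma_\pm$ converge uniformly to
\be
 \gamma_0(v)=\frac1\pi\int_0^v\frac{n(s)\,\dd s}{\sqrt{w(v)-w(s)}}\ .
 \label{abel}
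\ee
If $\ln n$ is concave, then $1\le\gamma_0\le\sqrt2$, and for small $\eps$ all
three directions inflate at each of these points.}
\medskip

Theorem 2 shows that the constant $1$ in Theorem 1 cannot be improved.

\section{Rising waves}

In this section $\eps=1$ and $v\le v_0$.

\subsection{The idea}

We need a local quantity that reduces to $N'$ in the far past and remembers its
sign. The right choice comes from the dilaton flux along an outgoing ray,
measured in the affine parameter. Define
\be
 Y=\frac{r^2\varphi_v}{\Omega^2}\ ,\qquad
 Z=\frac{\Omega^2Y_v}{r}
  =\theta_v+\frac{\lambda\theta}{r}-2\theta(\ln\Omega)_v\ ,
\ee
so that $Z\to N'/2$ as $u\to-\infty$. Its partner is
\be
 k=\frac{r^3\kappa}{\Omega^2}=\xi Y-\frac m2\ ,
\ee
where the second form follows from (\ref{mass}).

When we differentiate $k$ in $v$, the term $\xi_vY=-r_u\varphi_vY$ cancels
against $-m_v/2$. Thus
\be
 k_v=\xi Y_v=\frac{r\xi Z}{\Omega^2}\ . \label{id1}
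\ee
To differentiate $Z$ in $u$, use $\theta_u=-\lambda\varphi_u$ together with
\be
 \theta_{uv}=-2\lambda\varphi_u(\ln\Omega)_v+\theta\varphi_u\varphi_v
 +\frac\lambda r(\nu\varphi_v+\lambda\varphi_u)\ ,
\ee
which follows from (\ref{wave}) and (\ref{ray}). Every term with an
undifferentiated $\lambda$ cancels. What remains is
$\theta(\varphi_u\varphi_v+r_{uv}/r+2\kappa)$, or
\be
 Z_u=3\kappa\theta\ . \label{id2}
\ee

Positive $Z$ therefore makes $\kappa$ positive along outgoing rays, and positive
$\kappa$ feeds $Z$ along ingoing ones. Neither identity refers to the sign of
$r_v$, so the mechanism keeps working inside the black hole.

\subsection{Positivity}

Each outgoing ray starts either on $v=0$ or at the center, with $Y=\xi=k=0$.
Integrating from there,
\be
 Y=\int\frac{rZ}{\Omega^2}\ ,\qquad \theta=\frac{\Omega^2Y}{r}\ ,\qquad
 \xi=\int\frac{|\nu|\theta}{r}\ ,\qquad k=\int\frac{r\xi Z}{\Omega^2}\ .
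 \label{chain}
\ee
Work in the causal past of a fixed point of $\Q$. Let $f^-=\max(-f,0)$, and note
that $(fg)^-\le|f|g^-+|g|f^-$. Let $E(u)$ be the supremum of $Z^-$ on the ray
$u$, which is a bounded function.

For large $|u|$ we have $r\sim|u|$, $\xi=O(1/|u|)$ and $\kappa=O(|u|^{-3})$,
while $Z$ and $\theta$ are bounded. Equations (\ref{chain}) give in turn
\be
 \theta^-\le CE\ ,\qquad \xi^-\le CE/|u|\ ,\qquad k^-\le CE\ ,\qquad
 \kappa^-\le CE/|u|^3\ .
\ee
The rest of the region is compact. There $r$ is comparable to $v-u$ and
$\xi=O(r)$, and we find instead
\be
 \theta^-\le CrE\ ,\qquad \xi^-\le CrE\ ,\qquad k^-\le Cr^3E\ ,\qquad
 \kappa^-\le CE\ .
\ee
Now integrate (\ref{id2}) from $u=-\infty$. Since $N'\ge0$,
\be
 E(u)\le C\int_{-\infty}^u\frac{E(u')}{\langle u'\rangle^3}\,\dd u'\ ,
\ee
and Gronwall's inequality forces $E=0$. Hence $Z$, $\theta$, $\xi$ and $\kappa$
are all non-negative.

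The inequalities are in fact strict. We have $Z\ge N'/2$, and $N'$ is positive at
points arbitrarily close to $v=0$. So (\ref{chain}) makes $\theta$, $\xi$ and
$\kappa$ positive when $u<0<v$. Then (\ref{id2}) makes $Z$ positive for all
$v>0$, and we can use (\ref{chain}) once more. Away from the center,
\be
 \varphi_u>0\ ,\qquad \varphi_v>0\ ,\qquad Z>0\ ,\qquad \kappa>0
 \qquad(v>0)\ . \label{positive}
\ee

We record two consequences. First, (\ref{kappa}) shows that $(\ln\Omega)_v$
decreases from its initial value of zero, so that
\be
 \Omega\le1\qquad(u\le0)\ . \label{omega}
\ee
Second, (\ref{wave}) and (\ref{kappa}) give
$(a_\perp)_{uv}=\kappa a_\perp\ge0$, and hence
\be
 \partial_va_\perp\ge\tfrac12(1+N)\ . \label{expand}
\ee
Outgoing light cones never stop expanding in the string frame, even where they
are trapped in the Einstein frame.

\subsection{The approach to the singularity}

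Let $p$ be a singular point. Choose $v'$ with $\max(u_p,0)<v'<v_p$, and some
$u'<u_p$. By (\ref{expand}), $a_\perp$ is bounded below on the rectangle between
$(u',v')$ and $p$. Since $r\to0$, it follows that $\varphi\to+\infty$ at $p$.

To get the strict inequality $\gamma_->1$, we use $\varphi$ as a clock along both
families of rays. Define $D=\varphi_v^{-1}\partial_v$ and
$\bar D=\varphi_u^{-1}\partial_u$, and the dimensionless variables
\be
 x=-\frac{r_u}{r\varphi_u}=\frac1q\ ,\qquad y=-\frac{r_v}{r\varphi_v}\ ,\qquad
 z=\frac{Z}{r\varphi_v^2}\ ,\qquad b=\frac{\kappa}{\varphi_u\varphi_v}\ .
\ee
Equations (\ref{wave}), (\ref{kappa}), (\ref{id1}) and (\ref{id2}) become a
closed system,
\be
\begin{aligned}
 Dx&=1-b-x^2\ , &\qquad Db&=z(1-b)-bx\ ,\\
 \bar Dy&=1-b-y^2\ , & \bar Dz&=3b-z(x+2y)\ .
\end{aligned}\label{four}
\ee
We already know that $z$ and $b$ are positive, and (\ref{expand}) gives $y<1$.
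Also $Dx\le1-x^2$. With $\varphi_0=\varphi(u_p,v')$, this implies
$x\le\coth(\varphi-\varphi_0)$ wherever $\varphi>\varphi_0$ in the rectangle.

Choose $\varphi_1$ so large that $\coth(\varphi_1-\varphi_0)<1.05$, and that the
part $T$ of $J^-(p)\setminus\{p\}$ with $\varphi\ge\varphi_1$ lies inside the
rectangle. The past boundary of $T$ is a compact spacelike arc $\Sigma$ in $\Q$.
Both past-directed rays from any point of $T$ reach $\Sigma$.

For $0.95\le c<1$ set $\beta=1-c^2$, and consider the barriers
\be
 X=c+\tau\ ,\qquad B=\beta(1+5\tau)\ ,\qquad A=B/c\ ,\qquad
 \tau=\tfrac1{10}e^{-(\varphi-\varphi_1)}\ .
\ee
We claim that throughout $T$,
\be
 x<X\ ,\qquad y<X\ ,\qquad z>A\ ,\qquad b>B\ . \label{box}
\ee
The first two hold on $\Sigma$ because $X\ge1.05$ there. The last two hold on
$\Sigma$ if $c$ is close enough to $1$, because $z$ and $b$ have positive minima
on it. Fix such a $c$. With primes denoting $\dd/\dd\varphi$, direct substitution
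gives
\be
\begin{aligned}
 X'-(1-B-X^2)&=\tau\,(2c-1+\tau+5\beta)>0\ ,\\
 3B-3AX-A'&=(\beta\tau/c)\,(2-15\tau)>0\ ,\\
 A(1-B)-BX-B'&=\beta\tau\,[\,5-(1+5\tau)(1+5\beta/c)\,]>0\ ,
\end{aligned}\label{barrier}
\ee
where we have used $\tau\le0.1$ and $5\beta/c<0.52$.

Suppose that (\ref{box}) fails somewhere. The sets $T\cap\{\varphi\le{\rm const}\}$
are compact, so it fails at a point of least $\varphi$. There all four
inequalities hold weakly, and one is an equality. If $x=X$, then (\ref{four})
gives $Dx\le1-B-X^2<X'$, so $x$ cannot have reached $X$ from below. The case $y=X$
is the same, with $\bar D$ in place of $D$. If $z=A$, then
$\bar Dz\ge3B-3AX>A'$. If $b=B$, then $Db\ge A(1-B)-BX>B'$. Each case is a
contradiction, so (\ref{box}) holds.

As we approach $p$, $\tau\to0$, and we conclude that
\be
 \gamma_-(p)\ge1/c>1\ .
\ee
This proves Theorem 1.

\section{The third direction}

It remains to show that singular points exist, and to bound $\gamma_+$ from
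above. We will do both by comparison with explicit solutions. Lemma 1 only works
away from the singularity, so we must first see that the exponent hardly changes
on the last stretch.

\subsection{Freezing of the exponent}

Write $\rho=r^2$, and work with the rescaled system (\ref{system}). The variables
$x$, $y$ and $\Omega$ are unaffected by the rescaling.

A {\it model} will mean a solution with data $(\eps_0,n_0)$ on the region
$0\le v\le1$, $u<u_0(v)$, where $u_0$ is continuous and decreasing with
$u_0(0)=0$, that has three properties:
\begin{enumerate}
\item It satisfies the bounds of Lemma 1 on $u\le u_0(v)-h$ for every $h>0$.
\item For $v>0$, $\rho$ extends as a $C^1$ function to the curve $u=u_0(v)$,
where $\rho=0$, $\rho_u<0$ and $\rho_v<0$.
\item As that curve is approached, $x$ and $y$ tend locally uniformly to
$1/\gamma_0(v)$, for a continuous positive function $\gamma_0$.
\end{enumerate}

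\noindent{\bf Lemma 2.} {\it Let $n_j$ be uniformly bounded rising profiles that
converge to $n_0$ locally uniformly on $(0,1]$, and let $0<\eps_j\le1$ converge to
$\eps_0$, where $(\eps_0,n_0)$ are the data of a model. Fix $v_1>0$. For large
$j$, every ingoing ray with $v_1\le v\le1$ ends at a singular point, and
$\gamma_\pm\to\gamma_0$ uniformly as $j\to\infty$.}
\medskip

To prove this, consider the spacelike arc $\sigma$ given by $u=u_0(v)-h$ with
$v_1/2\le v\le1$. Given $\eta>0$, take $h$ small and then $j$ large. By the
properties of the model and Lemma 1, the $j$-th solution satisfies
\be
 \rho\le Ch\ ,\qquad \rho_u,\ \rho_v\le-c_0\ ,\qquad
 |x-1/\gamma_0|,\ |y-1/\gamma_0|\le\eta
\ee
on $\sigma$. Here $C$ and $c_0>0$ are independent of $h$ and $j$.

Since $\rho_{uv}<0$, the bounds on $\rho_u$ and $\rho_v$ persist in the future
domain of dependence of $\sigma$. An ingoing ray with $v\ge v_1$ must therefore
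end within a $u$-interval $Ch/c_0$ of $\sigma$. For small $h$ this happens before
it leaves that domain.

Let $p$ be its endpoint. The first point at which the outgoing ray $u=u_p$ leaves
$\Q$ is singular, by the extension principle. That point must be $p$ itself, since
otherwise $\rho_v\le-c_0$ would make $\rho$ negative on the way to $p$. So $p$ is
a singular point. The part of $J^-(p)$ to the future of $\sigma$ is a triangle of
size $O(h)$.

Now the wave equation (\ref{wave}) can be written
\be
 \partial_v\ln x=\frac{\rho_{uv}}{\rho_u}+\varphi_v\,(y-x)\ ,\qquad
 \partial_u\ln y=\frac{\rho_{uv}}{\rho_v}+\varphi_u\,(x-y)\ .
\ee
By (\ref{constraint}) and (\ref{omega}), the first term on each right-hand side
lies in $(0,1/2c_0]$. By (\ref{positive}), the second terms pull $x$ and $y$
toward each other.

It follows that $\min(x,y)$ cannot fall to a positive constant below its values on
the base of the triangle. At the first point where it did, the smaller variable
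would be increasing along its ray. Likewise $\max(x,y)$ cannot rise to a barrier
proportional to $e^{(u+v)/c_0}$ that exceeds it on the base, since at first
contact the larger variable would be growing more slowly than the barrier.

Across the triangle this barrier changes by a factor $1+O(h)$. So $x$ and $y$ stay
within $\eta+o(1)$ of $1/\gamma_0(v_p)$, where $o(1)\to0$ as $h\to0$, uniformly in
$p$. Since $\eta$ was arbitrary, the lemma follows.

\subsection{Waves that level off}

Our first model is the Roberts solution \cite{roberts}, with $\eps_0=1$ and
constant news $n_0=N_\infty>1$ for $v>0$. It is
\be
 \Omega=1\ ,\qquad re^{\pm\varphi}=X_\pm\equiv
 \tfrac12\left[(1\pm N_\infty)v-u\right]\ .
\ee
Here $\rho=X_+X_-$ vanishes on $u_0=-(N_\infty-1)v$, where $X_-=0$. We have
\be
 x=\frac{X_++X_-}{X_+-X_-}\ ,\qquad
 y=\frac{(N_\infty-1)X_+-(N_\infty+1)X_-}{(N_\infty-1)X_++(N_\infty+1)X_-}\ ,
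\ee
so this is a model with $\gamma_0=1$. It is marginal: its string-frame radius
$X_+$ stays finite at the singularity.

If $N$ is as in Theorem 2, the rescaled profiles $N(Lv)$ converge to this step
function as $L\to\infty$. Apply Lemma 2 with $v_1=1/2$, and undo the rescaling.
Every late ray ends at a singular point, and $\gamma_\pm\to1$. In particular
$\gamma_+<1+\sqrt2$ eventually. Theorem 1 tells us that the marginal value is
always approached from the inflating side, $\gamma_->1$. So (\ref{window}) holds,
and Theorem 2 is proved.

\subsection{Strong waves}

The second model has $\eps_0=0$ and $n_0=n$. Now (\ref{constraint}) gives
$\rho_{uv}=0$ and $\rho_v=-4m\Gamma$. Evaluating these at $v=0$ and $u=-\infty$,
we find
\be
 \rho=W-w(v)\ ,\qquad W=u^2/4\ ,
\ee
with $w$ as in Theorem 3. The wave equation becomes linear,
\be
 2(W-w)\varphi_{wW}+\varphi_w-\varphi_W=0\ .
\ee
This is the equation that governs colliding plane waves, and we solve it by the
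Abel transform familiar from that subject \cite{yurtsever,fkv}. Regarding the
function $\gamma_0$ of (\ref{abel}) as a function of $w$, the solution is
\be
 \varphi=\frac12\int_0^w\frac{\gamma_0(s)\,\dd s}{\sqrt{(w-s)(W-s)}}\ .
 \label{phi}
\ee

To check it, exchange the order of integration:
\be
 \varphi=\frac12\int_0^vn(v')\,{\cal R}\,\dd v'\ ,\qquad
 {\cal R}=\frac{1}{\sqrt{W-w(v')}}\ {}_2F_1\!\left(\tfrac12,\tfrac12;1;
 \frac{w-w(v')}{W-w(v')}\right)\ .
\ee
The kernel solves the wave equation, is smooth for $W>w$, and equals $1/r$ at
$v'=v$. Hence $\varphi$ solves the wave equation, vanishes at $v=0$, and has
$r\varphi_v\to n/2$ as $u\to-\infty$. The functions $\Gamma$ and $m$ then follow by
quadrature, and the solution is regular wherever $\rho>0$. The singularity is at
$u_0=-2\sqrt w$, where $\rho_u=u/2$ and $\rho_v=-w'$ are negative.

From (\ref{phi}),
\be
 \frac1x=-2\rho\,\varphi_W
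 =\frac\rho2\int_0^w\frac{\gamma_0(s)\,\dd s}{(w-s)^{1/2}(W-s)^{3/2}}\ .
\ee
The weight in this integral has total mass $\sqrt{w/W}$ and concentrates at $s=w$
as $\rho\to0$. Since $\gamma_0$ is integrable, and smooth for $w>0$, we get
$1/x\to\gamma_0(w)$. Shifting $w$, $W$ and $s$ together in (\ref{phi}) shows that
$\varphi_w+\varphi_W=O(|\ln\rho|)$ for $w$ bounded away from zero. So
$1/y=2\rho\varphi_w$ has the same limit. We have a model, and Lemma 2 with $n_j=n$
proves the convergence in Theorem 3.

Finally, substitute $w(s)=w(v)\sin^2\chi$ in (\ref{abel}). This turns $\gamma_0$
into an average,
\be
 \gamma_0(v)=\frac2\pi\int_0^{\pi/2}K(s)\,\dd\chi\ ,\qquad
 K^2=\frac{2ww''}{(w')^2}\ . \label{average}
\ee
Because $w''$ is non-decreasing, $(w')^2=2\int w'w''\le2ww''$, and so $K\ge1$. If
$n$ is log-concave then so is $n^2$. Indefinite integrals of log-concave functions
are log-concave \cite{prekopa}, so $w$ is too. That means $ww''\le(w')^2$, or
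$K\le\sqrt2$. Together with Theorem 1, this places the exponent in the window
(\ref{window}) for small $\eps$, and completes the proof of Theorem 3.

Equation (\ref{average}) is easy to evaluate on power laws, although these lie
outside our smoothness or support assumptions. For $n=v^\alpha$ it gives
$\gamma_0^2=(2\alpha+1)/(\alpha+1)$, which covers the whole range between the two
bounds. For $n=(v_*-v)^{-2}$, switched on in the infinite past, it gives
$\gamma_0=\sqrt3$. This is a useful check, since that profile is the news of the
open Friedmann solution, which is exactly isotropic.

\section{Conclusions}

For spherical dilaton waves, the step from collapse to inflation can be decided
by looking at the incoming signal. Wherever the rising edge of a pulse makes an
off-center singularity, the coupling diverges and the string-frame spheres
inflate. The radial direction inflates too, for strong log-concave edges and for
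waves that level off above unity. In the strong case (\ref{abel}) gives the
anisotropy of the would-be Big Bang in terms of the news, which is the kind of
relation BDV were seeking.

The shape of the wave therefore need not be tuned. Its size and the initial
coupling are another matter. Curvatures scale as $L^{-2}$ and the coupling as
$g_{\rm in}$, so any prescribed amount of inflation fits within the classical
regime if $L$ is large in string units and $g_{\rm in}$ is small. These are the two
large numbers of \cite{tw,klb}, and nothing here removes them.

Several things have not been proved. Theorem 1 says nothing about the point where
the singularity meets the center. The bound on $\gamma_+$ holds only in the two
regimes of Section 4, and the thresholds there are not explicit. The exponents we
have found lie in the range where stability without symmetry is expected
\cite{frs,zheng,fg}, but I have not shown that the whole history, starting from
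past null infinity, survives non-spherical perturbations. The exit from inflation
at the string scale lies beyond the equations used here.

\end{document}
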